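# A short proof of the classification of varieties with maximum likelihood degree one

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Huh proved that a subvariety of a torus has maximum likelihood degree one precisely when it has a Horn uniformization. We give a short proof. The likelihood equations say that one logarithmic form on the space of data vanishes, and its poles force each irreducible factor of the estimator to be the linear form whose coefficients are the exponents of that factor. We also derive the description by $A$-discriminants, with its birationality statement, directly from the definitions.

## 1. Main results

**1.1**

Fix an irreducible closed subvariety $X$ of the torus $(\mathbb{C}^*)^m$, with coordinates $p_1,\ldots,p_m$. To a data vector $\mathbf{u}\in\mathbb{C}^m$ attach the form

$$\omega_{\mathbf u}=\sum_{j=1}^m u_j\,\frac{dp_j}{p_j}.$$

A *critical point for* $\mathbf u$ is a smooth point $x$ of $X$ such that $\omega_{\mathbf u}$ vanishes on $T_xX$. For integral $\mathbf u$, these are the critical points of the likelihood function $p_1^{u_1}\cdots p_m^{u_m}$.

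DEFINITION 1. The number of critical points for a general $\mathbf u$ is called the *maximum likelihood degree* of $X$.

Since $\mathbb Z^m$ is Zariski dense in $\mathbb C^m$, integral and complex data give the same number.

Write $*$ for the coordinatewise product. For an integral $n\times m$ matrix $B=(b_{ij})$, let $\mathbf q^B$ be the vector with $j$-th entry $\prod_i q_i^{b_{ij}}$. A *Horn map* is a rational map of the form

$$\Psi(\mathbf u)=\mathbf c*(B\mathbf u)^B,\qquad\text{that is,}\qquad \Psi_j(\mathbf u)=c_j\prod_{i=1}^n\big(b_{i1}u_1+\cdots+b_{im}u_m\big)^{b_{ij}},$$

where $\mathbf c\in(\mathbb C^*)^m$, $n\geqslant1$, and every column of $B$ sums to zero. A zero row of $B$ contributes the factor $0^0=1$. The components are homogeneous of degree zero, so the domain may be taken to be either $\mathbb C^m$ or $\mathbb P^{m-1}$.

THEOREM 2 ([Huh14, Theorem 2]). *These two conditions on $X$ are equivalent:*

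(i) *The maximum likelihood degree of $X$ is one.*

(ii) *$X$ is the closure of the image of a Horn map $\Psi:\mathbb P^{m-1}\dashrightarrow(\mathbb C^*)^m$.*

*Any such $\Psi$ sends a general $\mathbf u$ to its unique critical point. In particular, $X$ and $\Psi$ determine each other.*

The hypersurface case goes back to Kapranov [Kap91], who built on work of Horn [Hor89].

**1.2**

The classification has a second form. Call a pair $(A,B)$ of integral matrices, of sizes $k\times n$ and $n\times m$, *admissible* if the first row of $A$ is $(1,\ldots,1)$, the columns of $A$ generate $\mathbb Z^k$, and

$$AB=0,\qquad \operatorname{rank}B=n-k.$$

Let $\mathbb T_A=\operatorname{Hom}(\ker_{\mathbb Z}A,\mathbb C^*)$. The $A$-discriminantal variety $\nabla_A\subseteq\mathbb C^n$ and its reduced version $\widetilde\nabla_A\subseteq\mathbb T_A$ are defined in Section 3.4.

THEOREM 3 ([Huh14, Theorem 5]). *These two conditions on $X$ are equivalent:*

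(i) *The maximum likelihood degree of $X$ is one.*

(ii) *For some admissible pair $(A,B)$ and some $\mathbf c\in(\mathbb C^*)^m$, the map $\mu(\mathbf q)=\mathbf c*\mathbf q^B$ sends $\nabla_A\cap(\mathbb C^*)^n$ onto a dense subset of $X$.*

*Whenever* (ii) *holds, $\mu$ descends to a finite monomial map $\nu:\mathbb T_A\to(\mathbb C^*)^m$, and $\nu$ restricts to a birational morphism from $\widetilde\nabla_A$ onto $X$.*

**1.3**

Both theorems are Huh's, and the contribution of this note is the proof. A rational maximum likelihood estimator $\Psi$ satisfies

$$\sum_{j=1}^m u_j\,\frac{d\Psi_j}{\Psi_j}=0. \tag{1}$$

The proof in [Huh14] does not solve (1) as it stands. It first replaces (1) by the system

$$\frac{\partial\log\Psi_i}{\partial u_j}=\frac{\partial\log\Psi_j}{\partial u_i}\qquad\text{for all } i,j,$$

using second derivatives of a potential and Euler's relation [Huh14, Lemma 15]. It then follows Horn and Kapranov in solving that system: the gradient of each irreducible factor of $\Psi$ is shown to be proportional to its vector of exponents, and Euler's relation is applied again [Huh14, Lemma 16]. The later accounts [HS14, DMS21] rely on this proof, and we know of no other that covers all $X$.

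We solve (1) directly. Suppose that an irreducible polynomial $f$ occurs in $\Psi_1,\ldots,\Psi_m$ with exponents $b_1,\ldots,b_m$, not all zero. The residue of the left side of (1) along $\{f=0\}$ is the restriction of $b_1u_1+\cdots+b_mu_m$. So $f$ divides this linear form, and therefore equals it up to a scalar. This is already Horn's formula. The potential, the symmetric system, the gradient computation and both uses of Euler's relation are no longer needed.

For Theorem 3, [Huh14] chooses a Gale dual of $A$, studies how Horn maps behave under monomial maps, and quotes the uniformization theorem for discriminants [GKZ94, Theorem 9.3.3]. Here one computation with $B$ itself gives both implications. No result on Horn maps or discriminants is assumed.

## 2. Examples and remarks

*Example* 4. Let $X$ be the Hardy–Weinberg curve, parametrized by $\big(s^2,\,2s(1-s),\,(1-s)^2\big)$. Its estimator is

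$$\Psi=\Big(\frac{f_1^2}{f_3^2},\ \frac{2f_1f_2}{f_3^2},\ \frac{f_2^2}{f_3^2}\Big),\qquad f_1=2u_1+u_2,\quad f_2=u_2+2u_3,\quad f_3=-2u_1-2u_2-2u_3.$$

The exponents of $f_1,f_2,f_3$ in the three components are $(2,1,0)$, $(0,1,2)$ and $(-2,-2,-2)$. These vectors are also the coefficients of $f_1,f_2,f_3$, and they are the rows of $B$. Here $\mathbf c=(1,2,1)$, $A=[\,1\ 1\ 1\,]$, and $\nabla_A$ is the plane $q_1+q_2+q_3=0$.

*Remark* 5. Several ingredients come from the earlier proofs. The bundle of critical points, the reading of (1) as the likelihood equations, and the irreducibility argument in Section 3.3 are from [Huh14, Section 3]. Factoring $\Psi$ and arguing by divisibility is the idea of Horn and Kapranov, who apply it to the symmetric system. The computation that opens Section 3.5 is the classical one behind Kapranov's uniformization [Kap91, GKZ94]. Our birationality argument is a function field version of Huh's observation that the general fiber of $\Psi$ is connected.

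*Remark* 6. Residues of $\omega_{\mathbf u}$ along the boundary of a normal crossing compactification of a smooth $X$ are a familiar tool [CHKS06, Huh13]. The closest use to ours is by Sattelberger and van der Veer [SV23, Sections 2 and 3]. They show that critical points can leave $X$ only over hyperplanes of data where such a residue vanishes, and for schön $X$ they study the zeros and poles of the estimator in this way. We take residues on the space of data instead. This needs no compactification and allows $X$ to be singular.

## 3. Proofs

Besides elementary algebra and dimension theory, we use two standard facts about a dominant morphism of irreducible complex varieties. Its differential is surjective at a general point, and it is birational if its general fiber is a single point.

**3.1**

Consider

$$N=\big\{(x,\mathbf u)\in X_{\mathrm{sm}}\times\mathbb C^m \mid x\text{ is a critical point for }\mathbf u\big\},\qquad \pi:N\longrightarrow\mathbb C^m,\quad (x,\mathbf u)\longmapsto\mathbf u.$$

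The forms $dp_j/p_j$ span every cotangent space of $X_{\mathrm{sm}}$. Hence $N$ is a vector bundle of rank $m-\dim X$ over $X_{\mathrm{sm}}$, and is irreducible of dimension $m$.

Let $\Psi:\mathbb C^m\dashrightarrow X$ be a dominant rational map. The value at $\mathbf u$ of the left side of (1) is the covector $\omega_{\mathbf u}\circ D_{\mathbf u}\Psi$. For general $\mathbf u$, the point $\Psi(\mathbf u)$ is smooth and $D_{\mathbf u}\Psi$ has image $T_{\Psi(\mathbf u)}X$. Therefore

$$\Psi\text{ satisfies (1)}\quad\Longleftrightarrow\quad(\Psi(\mathbf u),\mathbf u)\in N\text{ for general }\mathbf u. \tag{2}$$

**3.2**

LEMMA 7. *Nonzero rational functions $\Psi_1,\ldots,\Psi_m\in\mathbb C(\mathbf u)$ satisfy* (1) *if and only if $\Psi$ is a Horn map. The matrix $B$ can then be chosen without zero rows.*

*Proof.* Whenever $\Psi_j=c_j\prod_{i=1}^n f_i^{b_{ij}}$ with nonzero constants $c_j$ and nonzero polynomials $f_i$, we have

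$$\sum_{j=1}^m u_j\,\frac{d\Psi_j}{\Psi_j}=\sum_{i=1}^n \ell_i\,\frac{df_i}{f_i},\qquad\text{where }\ \ell_i=\sum_{j=1}^m b_{ij}u_j. \tag{3}$$

If $f_i=\ell_i$ for all $i$, the right side is $d(\ell_1+\cdots+\ell_n)$, which vanishes exactly when every column of $B$ sums to zero. Discarding zero rows, we see that every Horn map satisfies (1).

Conversely, assume (1). Factor the $\Psi_j$ so that the $f_i$ are irreducible and pairwise nonproportional, and each $f_i$ has a nonzero exponent in some $\Psi_j$. Thus $\ell_i\neq0$. Fix $i$, and pick a variable $u_r$ that occurs in $f_i$. Take the coefficient of $du_r$ in (3) and multiply by $f_1\cdots f_n$. This shows that

$$f_i\quad\text{divides}\quad \ell_i\cdot\frac{\partial f_i}{\partial u_r}\cdot\prod_{h\neq i}f_h.$$

The prime $f_i$ divides neither the other $f_h$ nor its own nonzero derivative. So it divides $\ell_i$, and is a scalar multiple of $\ell_i$. After adjusting the $c_j$ we have $f_i=\ell_i$ for all $i$, and the columns of $B$ sum to zero by the first paragraph.

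If $n\geqslant 1$, we are done. If $n=0$, then $\Psi$ is a constant $\mathbf c$. This is the Horn map with constant vector $-\mathbf c$ and the two rows $\pm(1,\ldots,1)$. $\square$

**3.3**

*Proof of Theorem 2.* Assume (i). The general fiber of $\pi$ is one point, so $\pi$ is birational. Write its inverse as $\mathbf u\mapsto(\Psi(\mathbf u),\mathbf u)$. The map $\Psi:\mathbb C^m\dashrightarrow X$ is dominant because $N\to X_{\mathrm{sm}}$ is surjective. By (2) and Lemma 7, it is a Horn map.

Assume (ii). By Lemma 7 and (2), the graph of $\Psi$ over some nonempty Zariski open set $U\subseteq\mathbb C^m$ lies in $\pi^{-1}(U)$. The graph is closed there and has dimension $m$, while $\pi^{-1}(U)$ is irreducible of dimension $m$. The two are therefore equal. So $\Psi(\mathbf u)$ is the only critical point for each $\mathbf u\in U$, which proves (i) and the last assertions. $\square$

**3.4**

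We recall the definitions of [GKZ94, Chapter 9]. Let $A$ be as in Section 1.2, with columns $\mathbf a_1,\ldots,\mathbf a_n$, and put

$$F_{\mathbf q}(\mathbf t)=\sum_{i=1}^n q_i\,\mathbf t^{\mathbf a_i},\qquad \mathbf q\in\mathbb C^n,\quad \mathbf t\in(\mathbb C^*)^k.$$

Let $\rho:(\mathbb C^*)^n=\operatorname{Hom}(\mathbb Z^n,\mathbb C^*)\to\mathbb T_A$ be restriction to $\ker_{\mathbb Z}A$.

DEFINITION 8. Let $S$ be the set of $\mathbf q$ for which $F_{\mathbf q}$ and its partial derivatives have a common zero in $(\mathbb C^*)^k$. Set

$$\nabla_A=\overline S\subseteq\mathbb C^n,\qquad \widetilde\nabla_A=\rho\big(\nabla_A\cap(\mathbb C^*)^n\big).$$

The surjection $A:\mathbb Z^n\to\mathbb Z^k$ splits, so $\rho$ is the projection from a product of $\mathbb T_A$ with the subtorus $\{\mathbf t^A\}$. This subtorus acts by rescaling the variables of $F_{\mathbf q}$, so it preserves $\nabla_A$. Hence $\widetilde\nabla_A$ is closed in $\mathbb T_A$.

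**3.5**

*Proof of Theorem 3.* Take any admissible pair $(A,B)$ and any $\mathbf c\in(\mathbb C^*)^m$. Let $W$ be the open set of $\mathbf u\in\mathbb C^m$ with $B\mathbf u\in(\mathbb C^*)^n$.

The entries of the vector $A(\mathbf q*\mathbf t^A)$ are the functions $t_r\,\partial F_{\mathbf q}/\partial t_r$, and the first of them is $F_{\mathbf q}$ itself. Over $\mathbb C$, the kernel of $A$ is the image of $B$. Thus

$$\mathbf q\in S\quad\Longleftrightarrow\quad \mathbf q*\mathbf t^A=B\mathbf u\ \text{ for some }\mathbf t\in(\mathbb C^*)^k\text{ and }\mathbf u\in\mathbb C^m.$$

Since $\rho(\mathbf t^A)=1$ and $S\cap(\mathbb C^*)^n$ is dense in $\nabla_A\cap(\mathbb C^*)^n$, it follows that

$$\widetilde\nabla_A=\overline{\{\rho(B\mathbf u)\mid\mathbf u\in W\}}. \tag{4}$$

The columns $\mathbf b_1,\ldots,\mathbf b_m$ of $B$ lie in $\ker_{\mathbb Z}A$, so $\mu=\nu\circ\rho$ with $\nu(\chi)=\big(c_1\chi(\mathbf b_1),\ldots,c_m\chi(\mathbf b_m)\big)$. These columns generate a subgroup of finite index. Every character of $\mathbb T_A$ therefore has a positive power that is pulled back along $\nu$, so $\nu$ is finite, and in particular closed. Applying $\nu$ to (4) gives

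$$\mu\big(\nabla_A\cap(\mathbb C^*)^n\big)=\nu\big(\widetilde\nabla_A\big)=\overline{\{\mathbf c*(B\mathbf u)^B\mid\mathbf u\in W\}}. \tag{5}$$

Assume (ii). Then the set (5) is $X$, so $W$ is nonempty. The first row of $AB=0$ says that the columns of $B$ sum to zero. Hence $X$ is the closure of the image of the Horn map $\Psi(\mathbf u)=\mathbf c*(B\mathbf u)^B$, and Theorem 2 gives (i).

Assume (i). By Theorem 2 and Lemma 7, $X$ is the closure of the image of a Horn map $\mathbf c*(B\mathbf u)^B$ in which $B$ has no zero rows, so that $W$ is dense. The row vectors $\mathbf a\in\mathbb Z^n$ with $\mathbf aB=0$ form a direct summand of $\mathbb Z^n$, of rank $k=n-\operatorname{rank}B$. It contains the primitive vector $(1,\ldots,1)$, so it has a basis beginning with that vector. Let $A$ have this basis as its rows. The rows extend to a basis of $\mathbb Z^n$, so the columns of $A$ generate $\mathbb Z^k$. Thus $(A,B)$ is admissible, and (5) gives (ii).

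Finally, let $A,B,\mathbf c$ be any data satisfying (ii). By (4) and (5), $\widetilde\nabla_A$ is irreducible, $\nu$ maps it onto $X$, and $\Psi$ factors into dominant maps $\mathbb C^m\dashrightarrow\widetilde\nabla_A\to X$. This gives a tower of fields

$$\mathbb C(X)\subseteq\mathbb C(\widetilde\nabla_A)\subseteq\mathbb C(\mathbf u).$$

The first extension is algebraic because $\nu$ is finite. By Section 3.3, the birational map $\pi$ identifies $\Psi$ with the vector bundle projection $N\to X_{\mathrm{sm}}$, so $\mathbb C(\mathbf u)$ is purely transcendental over $\mathbb C(X)$. A field is algebraically closed in any purely transcendental extension. Therefore $\mathbb C(\widetilde\nabla_A)=\mathbb C(X)$, and $\nu:\widetilde\nabla_A\to X$ is birational. $\square$
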